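\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Eul}{\operatorname{Euler}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Euler circuits with forbidden transitions]
{A dichotomy for Euler circuits \\ with forbidden transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complexity of finding an Euler circuit with forbidden
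transitions, for all families of local constraints that are closed
under further restriction. Suppose that each vertex of a graph carries
a list of allowed pairings of its half-edges. If any two pairings in
the same list are at distance at most two, the problem is solvable in
deterministic polynomial time, whereas any two pairings at distance
three or more make it NP-complete. In particular, arbitrary forbidden
transitions can be handled in polynomial time in graphs of maximum
degree six, and this degree is the largest possible unless
$\mathrm{P}=\mathrm{NP}$. The proof realizes pairings as pure spinors
in characteristic two and expresses the generating polynomial of the
allowed Euler circuits as a Pfaffian. We also obtain a dichotomy for
all classes of transition graphs that are closed under deleting edges.
\end{abstract}

\maketitle

\section*{Introduction}

A connected graph has an Euler circuit if and only if all its degrees
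are even. At each vertex, such a circuit arranges the half-edges in
pairs, called its \emph{transitions}. Kotzig \cite{Ko} considered the
case in which the half-edges at each vertex are divided into classes
and transitions inside a class are forbidden. He proved that an Euler
circuit still exists if and only if no class contains more than half
of the half-edges at its vertex. This theorem settles the case of
arbitrary forbidden transitions in graphs of maximum degree four: it
applies once the vertices with only one allowed pairing have been
split.

For larger degrees the problem is hard. A well-known example is that
of \emph{A-trails}, the Euler circuits of an embedded graph which turn
sharply left or right at every vertex (see \cite{Fl}). Deciding their
existence is NP-complete \cite{BM, AF}. In the plane, A-trails
correspond to spanning trees of hypergraphs \cite{AF}, so that plane
graphs of maximum degree six can be treated by the matroid matching
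algorithm of Lov\'asz \cite{Lo2}. Ellis-Monaghan, McDowell, Moffatt
and Pangborn \cite{EMMP} studied Euler circuits with \emph{turning
costs}, and showed that the optimization problem is NP-hard in maximum
degree eight. Graphs of bounded degree are also the subject of a
report of Dvo\v{r}\'ak \cite{Dv}, which we have not been able to
consult. As far as we know, the case of maximum degree six has
remained open.

The same question appears in the study of Hamilton cycles. The arcs of
a digraph with all in-degrees and out-degrees equal to two fall into
alternating cycles, and a Hamilton cycle uses one of the two halves of
each. This observation underlies the parity obstruction of Rankin
\cite{Rk} and the criteria for non-Hamiltonicity of Ramanath
\cite{Ra}. For paths, in place of Euler circuits, Szeider \cite{Sz}
found the exact boundary between the easy and the hard classes of
forbidden transitions.

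In this paper, we find such a boundary for Euler circuits. The union
of two pairings $M,N$ of a set of $2k$ points consists of some number
$s$ of cycles, and their \emph{distance} is $d(M,N)=k-s$. Let $\Gamma$
be a family of lists of pairings, and suppose that each vertex of the
input graph carries a sublist of a member of $\Gamma$. We prove that
the existence of an allowed Euler circuit can be decided in polynomial
time if every member of $\Gamma$ has diameter at most two, and is
NP-complete in all other cases (Theorem \ref{th:main}). Any two
pairings of six points are at distance at most two, so this solves the
problem in maximum degree six (Corollary \ref{cor:six}).

For the algorithm, we orient the graph and \emph{mark} the transitions
that disagree with the orientation. Recording the marks in an extra
coordinate turns each pairing into a pure spinor for a Clifford
algebra over $\F$. The main point is that all linear combinations of
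the spinors in a list of diameter at most two have the same simple
form. It follows that the sum over all allowed Euler circuits is a
single Pfaffian (Theorem \ref{th:pfaffian}), whose vanishing can be
tested by the algorithm of Geelen, Iwata and Murota \cite{GIM} for the
linear delta-matroid parity problem.

Several ingredients are known. Counting circuits by linear algebra
over $\F$ goes back to Cohn and Lempel \cite{CL}, and our symplectic
spaces extend to all even degrees the isotropic systems that Bouchet
\cite{Bo} attached to $4$-regular graphs. The passage from symplectic
to orthogonal geometry by an extra coordinate is classical in
characteristic two. Cygan, Kratsch and Nederlof \cite{CKN} showed that
the matrix recording which pairs of pairings of $2k$ points form one
cycle has rank $2^{k-1}$ over $\F$; this is the dimension of our
half-spin module. The use of Pfaffians for parity problems is due to
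Lov\'asz \cite{Lo1}.

Section 1 collects the facts on spinors that we need. In Section 2, we
attach spinors to pairings and to graphs. Section 3 contains the
Pfaffian formula and the resulting algorithms. In Section 4, we prove
the hardness statement and deduce the main theorem. Section 5
translates it into the language of transition graphs and gives the
applications.

\section{The spin module in characteristic two}

All vector spaces in this paper are finite dimensional over $\F$. For
a quadratic form $q$ on $V$, we write
$\lan x,y\ran=q(x+y)+q(x)+q(y)$. A subspace is \emph{singular} if $q$
vanishes on it.

\begin{definition}
A quadratic space $V$ of dimension $2n$ is \emph{split} if
$\lan\ ,\ \ran$ is nondegenerate and $V$ has a singular subspace of
dimension $n$. These subspaces are the \emph{generators} of $V$. For
two generators we set $d(L,L')=n-\dim (L\cap L')$.
\end{definition}

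The Clifford algebra $\Cl(V)$ is generated by $V$ with the relations
$x^2=q(x)$. Suppose that $V=L\oplus P$ for two generators $L$ and $P$.
The exterior algebra $\ext P$ is commutative, and it is a
$\Cl(V)$-module: $p\in P$ acts by multiplication, and $x\in L$ acts by
the derivation $\iota_x$ with $\iota_x(p)=\lan x,p\ran$. The following
facts are standard.

\begin{theorem}[{\cite[Chapters I--III]{Ch}}] \label{th:chevalley}
Let $V$ be split of dimension $2n>0$.
\begin{enumerate}
\item[(a)] Every generator $L$ has a complementary generator $P$.
\item[(b)] The module $S=\ext P$ is the unique simple $\Cl(V)$-module
up to isomorphism.
\item[(c)] The generators fall into two families, and $L,L'$ belong to
the same family if and only if $d(L,L')$ is even. A singular subspace
of dimension $n-1$ lies in exactly one generator of each family.
\end{enumerate}
\end{theorem}

The generators in (a) and (c) can be found in polynomial time by
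linear algebra. A generator $\Lambda$ generates an exterior algebra
inside $\Cl(V)$. Hence the product $\omega_\Lambda\in\Cl(V)$ of the
vectors in a basis of $\Lambda$ does not depend on the basis.

\begin{lemma} \label{lem:spinor}
Let $L$ and $\Lambda$ be generators.
\begin{enumerate}
\item[(a)] There is a unique nonzero $s(L)\in S$ annihilated by $L$,
and no vector of $V\setminus L$ annihilates it. In each realization of
$S$ as an exterior algebra, $s(L)$ is either even or odd.
\item[(b)] We have $\omega_\Lambda\, s(L)\neq0$ if and only if
$L\cap\Lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Realize $S$ as $\ext P$ with $P$ complementary to $L$. The common
kernel of the $\iota_x$ $(x\in L)$ is spanned by $1$, and
$(x+p)\cdot 1=p$. This proves the first assertion. In any realization,
the vectors of $V$ act by odd operators, so the common kernel of $L$
is a graded subspace of dimension one.

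(b) If $0\ne x\in L\cap\Lambda$, we may write
$\omega_\Lambda=\omega' x$, so $\omega_\Lambda s(L)=0$. If
$L\cap \Lambda=0$, realize $S$ as $\ext\Lambda$ using
$V=L\oplus\Lambda$. Then $s(L)=1$, and $\omega_\Lambda s(L)$ spans the
top exterior power.
\end{proof}

We call $s(L)$ the \emph{pure spinor} of $L$. In the rest of this
section, we fix a decomposition $V=L\oplus P$ and take $S=\ext P$, so
that $s(L)=1$.

\begin{lemma} \label{lem:close}
Let $L_1,L_2$ be generators with $d(L,L_1)=d(L,L_2)=2$. Let $u_i,w_i$
be a basis of the plane $P_i=P\cap(L\cap L_i)^\perp$.
\begin{enumerate}
\item[(a)] We have $s(L_i)=\delta_i+u_iw_i$ for some $\delta_i\in\F$.
\item[(b)] If $d(L_1,L_2)\le2$, then $u_1w_1u_2w_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $L\cap L_i$ annihilates $s(L_i)$, this spinor lies in
$\ext P_i$. If it were equal to $1$ or to a vector of $P_i$, it would
be annihilated by a hyperplane of $L$. By Lemma \ref{lem:spinor}~(a),
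this hyperplane would lie in $L_i$, contrary to $d(L,L_i)=2$. As
$s(L_i)$ is even or odd, it has the stated form.

(b) Suppose that $u_1,w_1,u_2,w_2$ are linearly independent. Extend
them to a basis of $P$ and take the dual basis of $L$. We obtain an
orthogonal decomposition $V=V_1\oplus V_2\oplus V_3$, where $V_i$
$(i=1,2)$ is spanned by $u_i,w_i$ and their duals. Put
$Q_i=L\cap V_i$. Then $L\cap L_1=Q_2\oplus Q_3$, and $L_1$ lies in
$(Q_2\oplus Q_3)^\perp=V_1\oplus Q_2\oplus Q_3$. Arguing in the same
way for $L_2$, we get
$$L_1=Q_1'\oplus Q_2\oplus Q_3,\qquad L_2=Q_1\oplus Q_2'\oplus Q_3$$
with $Q_i'\subset V_i$ and $Q_i'\cap Q_i=0$. Hence $L_1\cap L_2=Q_3$
and $d(L_1,L_2)=4$.
\end{proof}

For $u,w\in P$, let $u\wedge w$ be the alternating form on $L$ given
by
$$(u\wedge w)(x,x')=\lan x,u\ran\lan x',w\ran+\lan x,w\ran\lan x',u\ran .$$
The Pfaffian of an alternating matrix of odd size is $0$, and that of
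the empty matrix is $1$.

\begin{prop} \label{prop:pf}
Let $\Lambda$ be a generator and let $U$ be its projection to $L$
along $P$. There are an alternating form $\alpha$ on $U$, computable
in polynomial time, and a nonzero $t\in S$ with the following
properties.
\begin{enumerate}
\item[(a)] $\omega_\Lambda S=\{0,t\}$.
\item[(b)] For any $u_j,w_j\in P$ and any scalars $\lambda_j$ in an
extension field of $\F$,
$$\omega_\Lambda\prod_j(1+\lambda_ju_jw_j)
=\Pf\Big(\alpha+\sum_j\lambda_j\,(u_j\wedge w_j)|_U\Big)\,t,$$
where the Pfaffian is taken in a basis of $U$ over $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a basis $x_1,\ldots,x_n$ of $L$ such that $x_1,\ldots,x_h$ is a
basis of $U$, and let $p_1,\ldots,p_n$ be the dual basis of $P$. The
space $\Lambda\cap P$ has dimension $n-h$ and is orthogonal to $U$.
Thus $\Lambda$ has a basis of the form
$$x_i+\sum_{j\le h}\alpha_{ij}p_j\quad(1\le i\le h),\qquad
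p_{h+1},\ldots,p_n .$$
Since $\Lambda$ is singular, the matrix $\alpha=(\alpha_{ij})$ is
alternating. Set $g=\prod_{i<j\le h}(1+\alpha_{ij}p_ip_j)$. Then
$g^2=1$ and $\iota_{x_i}g=(\sum_j\alpha_{ij}p_j)\,g$, so the $i$-th
basis vector above acts on $S$ by $s\mapsto g\,\iota_{x_i}(gs)$.
Therefore
$$\omega_\Lambda s=g\,p_{h+1}\cdots p_n\;
\iota_{x_1}\cdots\iota_{x_h}(gs).$$
The right-hand side is $t:=g\,p_{h+1}\cdots p_n\ne0$ multiplied by the
coefficient of $p_1\cdots p_h$ in $gs$. This proves (a).

If $s=\prod_j(1+\lambda_ju_jw_j)$, then $gs$ is a product of factors
of the form $1+\lambda uw$. The coefficient of $p_1\cdots p_h$ in such
a product is the Pfaffian of the sum of the forms
$\lambda(u\wedge w)|_U$. Indeed, over $\mathbb{Q}$ this is the usual
expansion of the exponential of a $2$-form, and it is an identity
between polynomials with integer coefficients. This proves (b).
\end{proof}

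\section{Spinor realization of pairings}

Let $X$ be a set of $2k>0$ points. A \emph{pairing} of $X$ is a
partition of $X$ into pairs. Two pairings $M,N$ together form disjoint
cycles of lengths $2k_1,\ldots,2k_s$, where a common pair counts as a
cycle of length $2$. We call $(k_1,\ldots,k_s)$, taken up to order,
the \emph{type} of $M,N$, and we define
$$d(M,N)=\sum_i(k_i-1)=k-s .$$
Thus $d(M,N)\le 2$ means that the symmetric difference of $M$ and $N$
is empty, a $4$-cycle, a $6$-cycle or two $4$-cycles. A \emph{list} on
$X$ is a nonempty set of pairings of $X$. Its \emph{diameter} is the
largest distance between two of its members.

Our graphs may have loops and multiple edges, and all their degrees
are even and positive. We denote by $X_v$ the set of half-edges at a
vertex $v$.

\begin{definition}
A \emph{listed graph} $(G,R)$ is a graph $G$ with an explicitly given
list $R_v$ on $X_v$ for each vertex $v$. A \emph{selection} is a
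family $T=(T_v)$ with $T_v\in R_v$. By following edges and pairs of
$T$ alternately, we divide the edges of $G$ into closed trails, the
\emph{circuits} of $T$. Their number is denoted by $c(T)$, and $T$ is
\emph{Eulerian} if $c(T)=1$.
\end{definition}

We attach a generator to each pairing of $X$ in two steps. Fix signs
$\sigma:X\to\{\pm1\}$ with $\sum_{x\in X}\sigma(x)=0$.

\medskip
{\bf Step 1:} The quadratic space.

The subsets of $X$ of even size form a vector space under symmetric
difference. Put
$$q(Y)=\frac12\sum_{x\in Y}\sigma(x)\pmod 2 .$$
Then $q(Y+Y')=q(Y)+q(Y')+|Y\cap Y'|$. The radical of the form
$|Y\cap Y'|$ is $\{\emptyset,X\}$, and $q(X)=0$. Hence $q$ descends to
the quotient $W_X$ by $\{\emptyset, X\}$, which is nondegenerate of
dimension $2k-2$. We define
$$V_X=W_X\oplus\F e\oplus\F f,\qquad q(Y+ae+bf)=q(Y)+a^2+ab .$$
Note that $q(e)=1$ and $e^\perp=W_X\oplus\F e$.

\medskip
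{\bf Step 2:} Marked pairs.

Call a pair \emph{marked} if its two points have the same sign, that
is, if $q$ takes the value $1$ on it. The pairs of a pairing $M$ span
a subspace $W_M\subset W_X$ of dimension $k-1$, on which $q$ is
linear. Adding $e$ to each marked pair, we obtain the singular
subspace
$$L_M^0=\{\,Y+q(Y)e \mid Y\in W_M\,\}$$
of dimension $k-1$. If $M$ has no marked pair, then $W_M\oplus\F f$ is
singular, so $V_X$ is split. Fix one of the two families of generators
of $V_X$, and let $L_M$ be the generator in this family which contains
$L_M^0$. Since $e\notin L_M=L_M^\perp$, the space $L_M\cap e^\perp$ is
a hyperplane of $L_M$. Hence
\begin{equation} \label{eq:hyperplane}
L_M\cap e^\perp=L_M^0 .
\end{equation}

\begin{lemma} \label{lem:distance}
For pairings $M,N$ of $X$, we have
$d(L_M,L_N)=2\lceil d(M,N)/2\rceil$.
\end{lemma}

\begin{proof}
Put $d=d(M,N)$. The space $W_M\cap W_N$ is spanned by the cycles
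formed by $M$ and $N$, so it has dimension $k-d-1$. By
\eqref{eq:hyperplane}, this is also the dimension of
$L_M\cap L_N\cap e^\perp$. Thus $d(L_M,L_N)$ is $d$ or $d+1$, and it
is even by Theorem \ref{th:chevalley}~(c).
\end{proof}

\begin{example} \label{ex:small}
Choose a realization of the spin module of $V_X$ in which one pairing
has the spinor $1$. If $|X|=4$, then Lemmas \ref{lem:close} and
\ref{lem:distance} show that the three pairings have the spinors $1$,
$uw$ and $1+uw$. If $|X|=6$, the $15$ pairings correspond in the same
way to the $15$ nonzero even elements of $\ext\F^{\,3}$.
\end{example}

Now let $(G,R)$ be a connected listed graph with $n$ vertices and $m$
edges. Orient $G$ along any Euler circuit, disregarding the lists, and
give the sign $+1$ to heads and $-1$ to tails. The signs at each
vertex add up to zero. We form the orthogonal sum
$V=\bigoplus_vV_{X_v}$, of dimension $2m$, and denote by $e_v$ the
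vector $e$ of the summand at $v$. Each selection gives a generator
$$L_T=\bigoplus_v L_{T_v},$$
and all the $L_T$ belong to one family.

The cycle space of $G$ consists of the sets of edges that have an even
number of half-edges at each vertex. It has dimension $m-n+1$, and it
maps linearly to $\bigoplus_vW_{X_v}$. Since $G$ is connected, the
kernel consists of the empty set and the set of all edges. So the
image $W_G$ has dimension $m-n$. It is singular, because the two
halves of an edge have opposite signs. Therefore
$$\Lambda^0=W_G\oplus\Big\{\sum_va_ve_v \ \Big|\ \sum_va_v=0\Big\}$$
is singular of dimension $m-1$. By Theorem \ref{th:chevalley}~(c),
there is exactly one generator $\Lambda\supset\Lambda^0$ such that
$\dim(\Lambda\cap L_T)$ is even for all $T$.

\begin{prop} \label{prop:circuits}
We have $\dim(\Lambda\cap L_T)=2\lfloor c(T)/2\rfloor$. In particular,
$T$ is Eulerian if and only if $\omega_\Lambda s(L_T)\ne0$.
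\end{prop}

\begin{proof}
A set of edges meets each $X_v$ in a union of pairs of $T_v$ if and
only if it is a union of circuits of $T$. Hence the space
$W'=W_G\cap\bigoplus_vW_{T_v}$ has dimension $c(T)-1$.

The space $\Lambda^0$ is orthogonal to every $e_v$. By
\eqref{eq:hyperplane}, each element of $\Lambda^0\cap L_T$ has the
form $\sum_v(Y_v+q(Y_v)e_v)$ with $(Y_v)\in W'$. Conversely, all these
vectors lie in $\Lambda^0\cap L_T$, since $\sum_vq(Y_v)=0$ on $W_G$.
Thus $\dim(\Lambda^0\cap L_T)=c(T)-1$. It follows that
$\dim(\Lambda\cap L_T)$ is the even one of the numbers $c(T)-1$ and
$c(T)$. The last assertion follows from Lemma \ref{lem:spinor}~(b).
\end{proof}

\section{The Pfaffian formula}

We keep the notation of Section 2, and we assume that every list has
diameter at most two. Write $R_v=\{M_{v0},\ldots,M_{vr_v}\}$ and
attach an indeterminate $y_{vj}$ to $M_{vj}$. For a selection $T$, let
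$y^T$ be the product of the indeterminates attached to the $T_v$. We
define
$$Z(y)=\sum_{T\ \text{Eulerian}}y^T\ \in\ \F[y].$$
Different selections give different monomials, so $Z(y)\neq0$ if and
only if there is an Eulerian selection.

Choose a generator $P_v$ of $V_{X_v}$ complementary to $L_{M_{v0}}$,
and set $L=\bigoplus_vL_{M_{v0}}$ and $P=\bigoplus_vP_v$. By Lemma
\ref{lem:distance}, different members of $R_v$ give generators at
distance exactly two. Hence Lemma \ref{lem:close} yields vectors
$u_{vj},w_{vj}\in P_v$ and scalars $\delta_{vj}\in\F$ such that, in
$\ext P_v$,
\begin{equation} \label{eq:local}
s(L_{M_{v0}})=1,\qquad s(L_{M_{vj}})=\delta_{vj}+u_{vj}w_{vj},\qquad
u_{vi}w_{vi}u_{vj}w_{vj}=0\quad(i,j\ge1).
\end{equation}
The vectors are found by linear algebra, and $\delta_{vj}$ is found by
testing which of the two candidates is annihilated by $L_{M_{vj}}$.
Let $U$, $\alpha$ and $t$ be given by Proposition \ref{prop:pf} for
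the generator $\Lambda$, and put
$$\eta_v=y_{v0}+\sum_{j\ge1}\delta_{vj}y_{vj}.$$

\begin{theorem} \label{th:pfaffian}
Let $(G,R)$ be a connected listed graph whose lists have diameter at
most two. Then
\begin{equation} \label{eq:pfaffian}
Z(y)=\Big(\prod_v\eta_v\Big)\,
\Pf\Big(\alpha+\sum_v\sum_{j\ge1}\frac{y_{vj}}{\eta_v}\,
(u_{vj}\wedge w_{vj})|_U\Big).
\end{equation}
The matrix has size at most $m$ and is computable in polynomial time.
\end{theorem}

\begin{proof}
In $S=\ext P=\bigotimes_v\ext P_v$, the element
$\prod_vs(L_{T_v})$ is nonzero and is annihilated by $L_T$. So it is
equal to $s(L_T)$. By Propositions \ref{prop:pf}~(a) and
\ref{prop:circuits}, $\omega_\Lambda s(L_T)$ is $t$ when $T$ is
Eulerian and $0$ otherwise. Summing over all selections, we obtain
$$Z(y)\,t=\omega_\Lambda\prod_v\Big(\sum_{j\ge0}y_{vj}\,s(L_{M_{vj}})\Big).$$
By \eqref{eq:local}, the factor at $v$ is
$$\eta_v+\sum_{j\ge1}y_{vj}\,u_{vj}w_{vj}
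=\eta_v\prod_{j\ge1}\Big(1+\frac{y_{vj}}{\eta_v}\,u_{vj}w_{vj}\Big).$$
The formula now follows from Proposition \ref{prop:pf}~(b).
\end{proof}

To test whether this Pfaffian vanishes, we use the solution of the
linear delta-matroid parity problem. We need only the following
special case. Here $A[F]$ denotes the principal submatrix of $A$
indexed by $F$, and the empty matrix is nonsingular.

\begin{theorem}[{\cite{GIM}}] \label{th:GIM}
Let $A$ be an alternating matrix over $\F$ indexed by a set $I$, let
$D\subset I$, and let $\Pi$ be a pairing of $I$. One can decide in
deterministic polynomial time whether there is a set $F\subset I$ such
that $A[F]$ is nonsingular and the symmetric difference
$F\triangle D$ is a union of pairs of $\Pi$.
\end{theorem}

\begin{theorem} \label{th:algorithm}
For listed graphs whose lists have diameter at most two, the following
can be done in deterministic polynomial time:
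\begin{enumerate}
\item[(a)] decide whether an Eulerian selection exists, and find one
if it does;
\item[(b)] find a selection with the least number of circuits;
\item[(c)] compute the parity of the number of Eulerian selections.
\end{enumerate}
Moreover, suppose that each member of each list has a cost in
$\{0,\ldots,C\}$. Then there is a randomized algorithm, with running
time polynomial in $C$ and the size of the input, which can
\begin{enumerate}
\item[(d)] find an Eulerian selection of least total cost, when one
exists, with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), (c) and (d) we may assume that $G$ is connected.

(a) The quotients $y_{vj}/\eta_v$ $(j\ge1)$ are algebraically
independent. Denote them by $\lambda_\mu$, where $\mu=(v,j)$. Let
$x_i$ $(i\in I_0)$ be a basis of $U$, and add two indices $\mu',\mu''$
for each $\mu$. Define an alternating matrix $A$ by
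$$A_{ii'}=\alpha(x_i,x_{i'}),\qquad A_{i\mu'}=\lan x_i,u_\mu\ran,\qquad
A_{i\mu''}=\lan x_i,w_\mu\ran\qquad(i,i'\in I_0),$$
with zero entries between any two of the added indices. We claim that
\begin{equation} \label{eq:expansion}
\Pf\Big(\alpha+\sum_\mu\lambda_\mu(u_\mu\wedge w_\mu)|_U\Big)
=\sum_J\Pf A[I_0\cup J'\cup J'']\prod_{\mu\in J}\lambda_\mu,
\end{equation}
where $J$ runs over the sets of indices $\mu$. To see this, put
$\lambda_\mu^{-1}$ in the positions $(\mu',\mu'')$ and $(\mu'',\mu')$
of $A$. Taking the Schur complement shows that the Pfaffian of the new
matrix is $\prod_\mu\lambda_\mu^{-1}$ times the left-hand side.
Expanding it in the new entries gives $\prod_\mu\lambda_\mu^{-1}$
times the right-hand side.

By \eqref{eq:pfaffian} and \eqref{eq:expansion}, an Eulerian selection
exists if and only if some $A[I_0\cup J'\cup J'']$ is nonsingular.
Enlarge $A$ by a zero row and a zero column with index $i^*$ for each
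$i\in I_0$. Let $D=\{i^*\mid i\in I_0\}$, and let $\Pi$ consist of the
pairs $\{i,i^*\}$ and $\{\mu',\mu''\}$. If $A[F]$ is nonsingular, then
$F\cap D=\emptyset$. In that case, $F\triangle D$ is a union of pairs
precisely when $F$ has the form $I_0\cup J'\cup J''$. So Theorem
\ref{th:GIM} decides existence. To find a selection, we go through the
vertices and replace each list by a single one of its members, chosen
so that the answer stays positive.

(b) For $1\le c\le m$, construct a listed graph $G_c$ as follows. Add
vertices $z_1,\ldots,z_c$, replace each edge of $G$ by a trail with
the same ends passing through $z_1,\ldots,z_c$, and add one further
closed trail through $z_1,\ldots,z_c$. The list at $z_i$ contains the
pairing which follows these $m+1$ trails. For each edge of $G$, it
also contains one pairing obtained from this by changing exactly two
pairs, the pair of that edge and the pair of the added trail. Any two
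members of this list agree outside six half-edges, so its diameter is
at most two.

A selection $T$ of $G$, extended by the unchanged pairings, has
$c(T)+1$ circuits. A change at $z_i$ lowers this number by at most
one, and it does lower it when the two pairs lie on different
circuits. Hence $T$ extends to an Eulerian selection of $G_c$ if and
only if $c(T)\le c$. Now apply (a) to each $G_c$.

(c) Substitute $y_{v0}=1$ and $y_{vj}=\tau$ for $j\ge1$, where $\tau$
is an indeterminate. No $\eta_v$ vanishes, so the square of
\eqref{eq:pfaffian} expresses $Z^2\in\F[\tau]$ by a determinant over
$\F(\tau)$. We compute this polynomial and set $\tau=1$.

(d) Let $\ell=1+\sum_v|R_v|$, and let $K$ be the smallest field of
characteristic two with $|K|\ge4n\ell$. Substitute
$y_{vj}=\rho_{vj}\tau^{\gamma_{vj}}$, where $\gamma_{vj}$ is the cost
of $M_{vj}$ and the $\rho_{vj}\in K$ are independent and uniform. Let
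$\gamma$ be the least cost of an Eulerian selection. Then $Z$ is
divisible by $\tau^\gamma$, and the coefficient of $\tau^\gamma$ is a
nonzero polynomial of degree $n$ in the $\rho_{vj}$. It vanishes with
probability at most $n/|K|$ by \cite{Sc}, and each $\eta_v$ vanishes
with probability at most $1/|K|$. Outside these events, we compute
$Z^2\in K[\tau]$ as in (c) and read off $\gamma$. Fixing the vertices
one at a time, we find an optimal selection by at most $\ell$ such
computations. The total probability of error is at most
$2n\ell/|K|\le1/2$.
\end{proof}

\section{The dichotomy theorem}

We now show that the bound on the diameter cannot be relaxed for any
list.

A \emph{gadget} is a listed graph in which some half-edges, called
\emph{ports}, are left unattached. A selection of a gadget is
\emph{proper} if it creates no closed trail. It then joins the ports
in pairs. We say that a gadget \emph{realizes} a type $\kappa$ if it
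has exactly two proper selections and the two induced pairings of the
ports have type $\kappa$.

Our gadgets will be \emph{signed}: each half-edge has a sign, and each
edge and each pair occurring in a list joins opposite signs. The
induced pairings of the ports then join opposite signs as well. A
single vertex with a list $\{M,N\}$ becomes a signed gadget if we
alternate the signs along the cycles formed by $M$ and $N$.

\begin{lemma} \label{lem:operations}
By joining ports of opposite signs, one can transform the realized
types as follows.
\begin{enumerate}
\item[(a)] Two parts $a,b$ can be replaced by the single part $a+b-1$.
\item[(b)] A part $a+b+1$ with $a,b\ge1$ can be replaced by the two
parts $a,b$.
\item[(c)] Two gadgets realizing $(a)$ and $(b)$, where $a,b\ge3$, can
be combined into a gadget realizing $(a+b-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M,N$ be the induced pairings, and write $M(x)$ for the partner of
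$x$ in $M$. Suppose that we join two ports $x,y$ which are paired in
neither $M$ nor $N$. Both selections remain proper. In $M$ the pairs
of $x$ and $y$ are replaced by $\{M(x),M(y)\}$, and likewise in $N$.

(a) Take $x$ and $y$ on the two given cycles. The remaining
$2a+2b-2$ ports of these cycles form one cycle.

(b) Let the given cycle be $x_1,\ldots,x_{2a+2b+2}$, and join $x_1$ to
$x_{2a+2}$. These ports have opposite signs and are not adjacent. The
pairs $\{x_1,x_2\}$ and $\{x_{2a+1},x_{2a+2}\}$ belong to the same
pairing, so $x_2,\ldots,x_{2a+1}$ close up into a cycle. So do the
other $2b$ ports.

(c) Let $M',N'$ be the pairings induced by the second gadget. Choose
consecutive ports $x_0,\ldots,x_4$ on the first cycle and
$y_0,\ldots,y_4$ on the second, so that $\{x_1,x_2\}\in M$,
$\{y_1,y_2\}\in M'$, and $x_1,y_1$ have opposite signs. Join $x_i$ to
$y_i$ for $i=1,2,3$. The choice $(M,M')$ closes a trail through
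$x_1,x_2,y_2,y_1$, and the choice $(N,N')$ closes a trail through
$x_2,x_3,y_3,y_2$. The choices $(M,N')$ and $(N,M')$ are proper, since
they give the trails
$$y_0,y_1,x_1,x_2,y_2,y_3,x_3,x_4\qquad\text{and}\qquad
x_0,x_1,y_1,y_2,x_2,x_3,y_3,y_4,$$
respectively. The new pairs $\{y_0,x_4\}$ and $\{x_0,y_4\}$ connect
the remaining arcs of the two cycles into one cycle of length
$2a+2b-6$.
\end{proof}

\begin{lemma} \label{lem:gadget}
If $d(M,N)\ge3$, then the type $(2,2,2,2)$ is realized by a signed
gadget in which every list is a copy of $\{M,N\}$.
\end{lemma}

\begin{proof}
Starting from one vertex, Lemma \ref{lem:operations}~(a) gives the
type $(k)$ with $k=d(M,N)+1\ge4$. Applying (c) to two copies replaces
$k$ by the odd number $2k-3>k$. By repetition we reach an odd
$k\ge11$. The operations (b) and (a) give
$(k)\to(1,k-2)\to(k-2)$, so we can reach $k=11$. Finally, (b) gives
$(11)\to(2,8)\to(2,2,5)\to(2,2,2,2)$.
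\end{proof}

\begin{prop} \label{prop:hard}
Fix pairings $M,N$ with $d(M,N)\ge3$. The existence of an Eulerian
selection is NP-complete for signed listed graphs in which every list
is a copy of $\{M,N\}$.
\end{prop}

\begin{proof}
The problem is clearly in NP. We reduce from exact cover by
$4$-element sets. This is NP-complete, because exact cover of $3p$
elements by triples is NP-complete \cite{GJ}, and we may add $p$ new
elements and extend every triple by each of them in turn. We may
assume that every element lies in some set.

For each set, take a copy of the gadget of Lemma \ref{lem:gadget}, and
call its two proper selections \emph{off} and \emph{on}. Assign its
four cycles of ports to the four elements of the set. On each cycle,
name the positive ports $x,y$ and the negative ports $x',y'$ so that
the induced pairs are
$$\{x,x'\},\ \{y,y'\}\quad\text{(off)},\qquad\qquad
\{x,y'\},\ \{y,x'\}\quad\text{(on)}.$$
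Consider an element which lies in $r$ sets, and index its cycles by
$1,\ldots,r$. Join $x_i'$ to $x_{i+1}$ and $y_{i+1}'$ to $y_i$ for
$1\le i<r$, and join $y_1'$ to $y_r$. Only the ports $x_1$ and $x_r'$
remain.

If all these $r$ gadgets are off, there is a closed trail through the
$y_i$. If the gadgets $i<j$ are on and those between them are off,
there is a closed trail $x_i',\ldots,x_j,y_j',\ldots,y_i$. If exactly
one gadget is on, a single trail runs from $x_1$ to $x_r'$ through all
the $4r$ ports.

Now order the elements cyclically, and join the remaining negative
port of each to the remaining positive port of the next. The closed
trails just described, and the closed trails inside a gadget, avoid
these last edges. Hence a selection is Eulerian if and only if it is
proper on each gadget and the sets whose gadgets are on form an exact
cover.
\end{proof}

Let $\Gamma$ be any family of lists, finite or infinite. We denote by
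$\Eul(\Gamma)$ the problem of deciding whether a listed graph has an
Eulerian selection, restricted to inputs in which each $R_v$ is a copy
of a sublist of a member of $\Gamma$. We can now prove the main
theorem.

\begin{theorem} \label{th:main}
\hfill
\begin{enumerate}
\item[(a)] If every member of $\Gamma$ has diameter at most two, then
$\Eul(\Gamma)$ is solvable in deterministic polynomial time.
\item[(b)] Otherwise, $\Eul(\Gamma)$ is NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{th:algorithm}~(a). In case (b), some member
of $\Gamma$ has a sublist $\{M,N\}$ with $d(M,N)\ge3$, and Proposition
\ref{prop:hard} applies.
\end{proof}

\section{Classification of transition graphs}

Forbidden transitions are usually specified by a simple graph $H_v$ on
each set $X_v$, the \emph{transition graph}, whose edges are the
allowed pairs. An Euler circuit is \emph{compatible} if all its
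transitions are allowed. The corresponding list consists of the
perfect matchings of $H_v$, and it may be exponentially long.

Given a perfect matching $M$ of a graph $H$, a cycle is
\emph{$M$-alternating} if every second edge of it belongs to $M$. We
call a cycle \emph{conformal} if it is $M$-alternating for some
perfect matching $M$.

\begin{lemma} \label{lem:conformal}
Let $H$ be a connected simple graph in which every edge lies in a
perfect matching. If $H$ has no conformal cycle of length at least
eight, then any two distinct perfect matchings of $H$ differ in
exactly one cycle, of length four or six.
\end{lemma}

\begin{proof}
Suppose that some perfect matching $M$ has two disjoint alternating
cycles. Every edge outside $M$ lies on an $M$-alternating cycle, and
the vertex set of such a cycle is a union of edges of $M$. Since $H$
is connected, it follows that the intersection graph of the
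$M$-alternating cycles is connected. It is not complete, so there are
$M$-alternating cycles $C_1,D,C_2$ such that $C_1$ and $C_2$ are
disjoint and $D$ meets both.

Assume first that $D$ has exactly two vertices on each $C_i$. These
two vertices are the ends of a common edge in $M$. Then
$$C_1\triangle D\triangle C_2
=(M\triangle C_1\triangle C_2)\triangle(M\triangle D)$$
is a conformal cycle of length $|C_1|+|D|+|C_2|-4\ge8$, a
contradiction.

Otherwise, since $|D|\le6$, we may assume that $D$ has four vertices
on $C_1$ and that its other two vertices are the ends of an edge
$g\in M$ of $C_2$. Put $M'=M\triangle C_1$, and let $D'$ be the
component of $C_1\triangle D=M'\triangle(M\triangle D)$ which contains
$g$. The cycles $C_1,D',C_2$ are $M'$-alternating, and all vertices of
$D'$ other than the ends of $g$ lie on $C_1$. If $|D'|=4$, the first
case applies to $M'$ and $D'$. If $|D'|\ge6$, then $D'\triangle C_2$
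is a conformal cycle of length $|D'|+|C_2|-2\ge8$. Both are
impossible.
\end{proof}

\begin{theorem} \label{th:graphs}
Let $\mathcal A$ be a class of simple graphs closed under isomorphism
and under deleting edges. Consider the problem of deciding whether a
graph whose transition graphs lie in $\mathcal A$ has a compatible
Euler circuit.
\begin{enumerate}
\item[(a)] If no graph in $\mathcal A$ has a conformal cycle of length
at least eight, the problem is solvable in deterministic polynomial
time.
\item[(b)] Otherwise, it is NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If some $H_v$ has no perfect matching, the answer is negative.
Otherwise, use a matching algorithm to delete the edges of $H_v$ which
lie in no perfect matching, and split $v$ into one vertex for each
component of the remaining graph. This does not change the compatible
Euler circuits. By Lemma \ref{lem:conformal}, the perfect matchings of
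a component form a list of diameter at most two. Starting from one of
them, we can write down this list in polynomial time by enumerating
the alternating cycles of length four and six. Now apply Theorem
\ref{th:algorithm}~(a).

(b) Let $C$ be an $M$-alternating cycle of length at least eight in a
graph of $\mathcal A$. The spanning subgraph $M\cup C$ lies in
$\mathcal A$. It has exactly two perfect matchings, at distance
$|C|/2-1\ge3$. So Proposition \ref{prop:hard} applies.
\end{proof}

\begin{corollary} \label{cor:six}
In graphs of maximum degree at most six with arbitrary forbidden
transitions, a compatible Euler circuit can be found, or shown not to
exist, in deterministic polynomial time. If the allowed transitions
have nonnegative integer costs given in unary, a cheapest one can be
found in randomized polynomial time. The existence problem is
NP-complete for $2k$-regular graphs for each $k\ge4$.
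\end{corollary}

\begin{proof}
Every list on at most six points has diameter at most two, and the
cost of a pairing is the sum of the costs of its pairs. So the first
two assertions follow from Theorem \ref{th:algorithm}. The last is
Proposition \ref{prop:hard} for two pairings of type $(k)$.
\end{proof}

For A-trails, the transition graph at a vertex of degree at least four
is the cycle given by the rotation at that vertex. So the corollary
and its proof apply to A-trails in graphs embedded in arbitrary
surfaces, where the surface is part of the input.

Finally, let $D$ be a digraph in which every in-degree and out-degree
is two. Split each vertex $x$ into $x^+$ and $x^-$, and replace each
arc $(x,y)$ by an edge $x^+y^-$. The components of the resulting
$2$-regular graph are the \emph{alternating cycles} of $D$.

\begin{corollary}
For such digraphs, Hamiltonicity can be decided in deterministic
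polynomial time when all alternating cycles have length at most six.
For each $k\ge4$, it is NP-complete when all alternating cycles have
length $2k$.
\end{corollary}

\begin{proof}
Form a graph with one vertex for each alternating cycle, whose
half-edges are the points of that cycle, and with an edge
$\{x^+,x^-\}$ for each vertex $x$ of $D$. Let the list at each vertex
consist of the perfect matchings of its cycle. The Eulerian selections
then correspond to the Hamilton cycles of $D$, so Theorem
\ref{th:algorithm} gives the first assertion. Conversely, every signed
listed graph whose lists consist of two pairings of type $(k)$ arises
in this way. Hence Proposition \ref{prop:hard} gives the second.
\end{proof}

\begin{remark}
\hfill
\begin{enumerate}
\item Closure under further restriction is needed in Theorems
\ref{th:main} and \ref{th:graphs}. For instance, complete transition
graphs have long conformal cycles, but they impose no constraint. We
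do not classify the families which lack this closure property.
\item Our algorithm for costs is randomized, and its running time is
polynomial in the costs themselves. We do not obtain a deterministic
polynomial algorithm for costs given in binary.
\end{enumerate}
\end{remark}

\end{document}
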